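\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bbf}{\bm{f}}
\newcommand{\bzero}{\bm{0}}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of analytic regularity for the\\
Navier--Stokes equations in polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Marcati and Schwab on
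corner-weighted analytic regularity of stationary Navier--Stokes flow in a
polygon with no-slip boundary conditions. We treat one edge at a time and
weight the derivatives of order $k$ by the $k$th power of the distance to the
other edges. The second order Stokes estimate and the Leibniz rule then give
a scalar recursion whose solutions grow at most geometrically. The only
regularity results used are linear and of finite order. Neither small data
nor uniqueness is required.
\end{abstract}

\noindent\textbf{Key words.} Navier--Stokes equations, weighted analytic
regularity, Kondrat'ev spaces, regularized distance.

\smallskip
\noindent\textbf{AMS subject classifications.} 35Q30, 35A20, 35B65.

\section*{Introduction}

A viscous flow in a domain with corners is in general singular at the
corners, however smooth the force that drives it. High order numerical
methods can nevertheless converge exponentially, provided that the
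derivatives of the solution, weighted by powers of the distance to the
corners, grow no faster than those of an analytic function. We consider such
bounds for the problem
\begin{equation}\label{eq:NS}
 -\nu\Delta\bu+(\bu\cdot\nabla)\bu+\nabla p=\bbf,\quad
 \nabla\cdot\bu=0\quad\text{in }P,
 \qquad \bu=\bzero\quad\text{on }\partial P,
\end{equation}
where $P\subset\R^2$ is a polygon and $\nu>0$.

For linear elliptic problems, weighted regularity of finite order goes back
to Kondrat'ev \cite{Kon} and, in $L^s$ spaces, to Maz'ya and Plamenevskii
\cite{MP}; see also \cite{KMR,MR}. Weighted analytic bounds were obtained by
Babu\v{s}ka and Guo \cite{BG} for scalar equations and by Guo and Schwab
\cite{GS} for the Stokes system. Costabel, Dauge and Nicaise \cite{CDN} gave
a simple proof for linear systems by dyadic scaling of local analytic
estimates.

The result for \eqref{eq:NS} is due to Marcati and Schwab \cite{MS}. They
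run an induction on a family of nested sectors at each corner, bound the
convection term by weighted interpolation inequalities and Stirling's
formula, and invoke the classical analyticity theory for \eqref{eq:NS} in the
rest of the domain. He, Marcati and Schwab \cite{HMS} later treated mixed
boundary conditions in Hilbertian spaces, by an induction in corner sectors
with the equations and the convection term written in a polar frame. These
are the two proofs known to us.

Both are organized by corners. At a corner no constant direction is tangent
to both edges, so Cartesian derivatives lose the boundary condition, while
polar coordinates bring in variable coefficients. We organize the proof by
\emph{edges}. Let $e$ be an edge, let $\partial_1$ be the derivative along
$e$, and let $\rho_e$ be a smoothed distance to the union of the other edges.
Two observations carry the argument:
\[
 \rho_e^{k+1}\partial_1^k\bu\ \text{ vanishes on every edge of }P,
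 \qquad\quad
 \max_e\rho_e\ \simeq\ \text{distance to the corners}.
\]
By the first, the Dirichlet estimate for the Stokes system applies to
$\rho_e^{k+1}\partial_1^k\bu$ on all of $P$. By the second, the resulting
bounds add up to the corner-weighted ones. Thus one induction, on a fixed
domain and with constant coefficients, covers corners, edges and interior
together. It needs no nested sectors, interpolation inequalities or polar
frames, and no previously known analyticity theorem, linear or nonlinear.

The individual devices are known. Raising a cutoff function to the order of
differentiation is K.~Kato's method for interior analyticity \cite{Kato}; see
also \cite{Blatt}. The distance to the complement of a flat boundary portion
is the usual weight in boundary Schauder estimates
\cite[Chapters 4 and 6]{GT}. Estimating tangential derivatives first and
recovering normal ones from the equation is classical \cite{MN}, and unequal
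geometric factors for the two kinds of derivatives are used for the Stokes
system in analytic domains in \cite{KX}. As in \cite{CDN}, we keep the growth
of the derivatives separate from the spectral condition on the weight. From
\cite{MS}, who credit \cite{DFSS}, we take the use of an exponent $s>2$ for
the quadratic term; the passage through an exponent below $2$ in the base
estimate is also from \cite{MS}. Our contribution is the use of $\rho_e$ as
cutoff and corner weight at once.

\subsection*{Main result}

Let $P$ be a bounded Lipschitz polygon with vertices $c_1,\dots,c_n$ and
interior angles $\omega_i\in(0,2\pi)$. Put $r_i(x)=|x-c_i|$, $r=\prod_i r_i$
and $r^\gamma=\prod_i r_i^{\gamma_i}$ for $\gamma\in\R^n$. Inequalities,
maxima and minima of vectors are taken componentwise, and scalars are
identified with constant vectors.

A number $\lambda\in\mathbb{C}$ is an eigenvalue of the Stokes pencil at
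$c_i$ if the homogeneous Stokes system in the infinite sector of angle
$\omega_i$ has a nonzero solution
$(r_i^\lambda\bm{V}(\vartheta),r_i^{\lambda-1}Q(\vartheta))$ whose velocity
vanishes on both sides. Let $\Lambda_i$ be the least positive real part of an
eigenvalue, and $\Lambda=(\Lambda_1,\dots,\Lambda_n)$. We call
$\gamma\in\R^n$ \emph{admissible} for the exponent $s$ if
\[
 \max(-\Lambda,-1)<\gamma-2/s<\min(\Lambda,1).
\]
A \emph{weak solution} is a pair $(\bu,p)\in H^1_0(P)^2\times L^2(P)$ that
satisfies \eqref{eq:NS} in the sense of distributions.

\begin{theorem}\label{th:intro}
Let $2<s<\infty$ and let $\gamma$ be admissible. Suppose that
$\bbf\in H^{-1}(P)^2$ satisfies, for some $C_f,A_f>0$,
\begin{equation}\label{eq:f}
 \|r^{|\alpha|+2-\gamma}\partial^\alpha\bbf\|_{L^s(P)}
 \le C_fA_f^{|\alpha|}|\alpha|!\qquad\text{for all }\alpha\in\N_0^2 .
\end{equation}
Then for every weak solution of \eqref{eq:NS} there are $C,A>0$ such that
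\[
 \|r^{|\alpha|-\gamma}\partial^\alpha\bu\|_{L^s(P)}
 +\|r^{|\alpha|+1-\gamma}\partial^\alpha p\|_{L^s(P)}
 \le CA^{|\alpha|}|\alpha|!\qquad\text{for all }\alpha\in\N_0^2 .
\]
\end{theorem}

This is the main theorem of \cite[Section 2]{MS}, without the standing
assumption of small data made there. On the weight of the pressure, see
Remark~\ref{rem:pressure}.

\subsection*{Extensions and consequences}

The restriction $s>2$ can be removed afterwards
(Corollary~\ref{cor:all-s}). For $s=2$ this gives the no-slip case of the
theorem of \cite{HMS}; we do not consider the other boundary conditions
admitted there. Applications to exponential approximation rates and to
Kolmogorov widths can be found in \cite{MS,RPSRS}.

\section{The Stokes equation with weights attached to an edge}
\label{sec:stokes}

We recall two facts from the linear theory, construct the weights, and prove
the two inequalities on which the induction rests.

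\subsection{Notation and setting}

Replacing $(\bu,p,\bbf)$ by $(\bu/\nu,p/\nu^2,\bbf/\nu^2)$, we take $\nu=1$.
Edges are closed segments and $\cC$ is the set of vertices. On $P$, the
function $r$ is comparable to $\dist(\cdot,\cC)$. All function spaces are
over $P$, and the norm of a vector or matrix valued function is the largest
norm of its components. For $1<s<\infty$ and $\ell\in\N_0$, the Kondrat'ev
space $\cK^{\ell,s}_\gamma$ consists of the functions for which
\[
 \|v\|_{\cK^{\ell,s}_\gamma}
 =\sum_{|\alpha|\le\ell}\|r^{|\alpha|-\gamma}\partial^\alpha v\|_{L^s}
\]
is finite. The elements of
$\cK^{\infty,s}_\gamma=\bigcap_\ell\cK^{\ell,s}_\gamma$ are smooth on
$\overline P\setminus\cC$. We write $v\in\cK^{\varpi,s}_\gamma$ if there are
$C,A$ with
$\|r^{|\alpha|-\gamma}\partial^\alpha v\|_{L^s}\le CA^{|\alpha|}|\alpha|!$
for all $\alpha$. Under a rotation of the axes, a derivative of order $k$
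becomes a combination of derivatives of order $k$ whose coefficients have
absolute sum at most $2^{k/2}$. Bounds of the form $CA^kk!$ are therefore
independent of the Cartesian frame, up to the values of $C$ and $A$.

We use three standard embeddings, in which $1<t\le s<\infty$ and
$\gamma,\eta,\mu\in\R^n$:
\begin{align}
 \cK^{\ell,s}_\gamma&\hookrightarrow\cK^{\ell,t}_\eta
   &&\text{if }\eta-2/t<\gamma-2/s,\label{eq:holder}\\
 \cK^{\ell+1,t}_{\mu+2/t}&\hookrightarrow\cK^{\ell,s}_{\mu+2/s}
   &&\text{if }1/t\le1/2+1/s,\label{eq:sobolev}\\
 \|r^{-\mu}v\|_{L^\infty}&\le C\|v\|_{\cK^{1,s}_{\mu+2/s}}
   &&\text{if }s>2.\label{eq:sup}
\end{align}
The first is H\"older's inequality. The other two are the ordinary Sobolev
embeddings, applied away from the vertices and, after scaling to unit size,
on the annular sectors $2^{-j-1}<r_i<2^{-j}$.

\subsection{The Stokes equation in a polygon}

Consider the linear problem
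\begin{equation}\label{eq:stokes}
 -\Delta\bv+\nabla q=\bg,\quad\nabla\cdot\bv=h\quad\text{in }P,
 \qquad\bv=\bzero\quad\text{on }\partial P\setminus\cC .
\end{equation}
The next two theorems are the only regularity results that we quote.

\begin{theorem}[gain of derivatives]\label{th:gain}
Let $1<t<\infty$, $\ell\in\N_0$, and let $\eta\in\R^n$ be arbitrary. If
$(\bv,q)\in\cK^{1,t}_\eta\times\cK^{0,t}_{\eta-1}$ solves \eqref{eq:stokes}
with $\bg\in\cK^{\ell,t}_{\eta-2}$ and $h\in\cK^{\ell+1,t}_{\eta-1}$, then
$(\bv,q)\in\cK^{\ell+2,t}_\eta\times\cK^{\ell+1,t}_{\eta-1}$ and
\[
 \|\bv\|_{\cK^{\ell+2,t}_\eta}+\|q\|_{\cK^{\ell+1,t}_{\eta-1}}
 \le C\Big(\|\bg\|_{\cK^{\ell,t}_{\eta-2}}+\|h\|_{\cK^{\ell+1,t}_{\eta-1}}
 +\|\bv\|_{\cK^{1,t}_\eta}+\|q\|_{\cK^{0,t}_{\eta-1}}\Big),
\]
where $C=C(P,t,\eta,\ell)$.
\end{theorem}

This is the local $L^t$ regularity of the Stokes system in the interior and
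at a flat boundary (\cite{ADN}, \cite[Chapter IV]{Galdi}), scaled to the same
annular sectors and summed; cf.\ \cite[Section 1.2]{MR}. We use the
inequality only for $\ell=0$.

\begin{theorem}[change of weight]\label{th:weight}
Let $1<s<\infty$ and let $\eta$ and $\gamma$ be admissible. If
$(\bv,q)\in\cK^{2,s}_\eta\times\cK^{1,s}_{\eta-1}$ solves \eqref{eq:stokes}
with $\bg\in\cK^{0,s}_{\gamma-2}$ and $h=0$, then
$(\bv,q)\in\cK^{2,s}_\gamma\times\cK^{1,s}_{\gamma-1}$.
\end{theorem}

This is the $L^s$ form of Kondrat'ev's theorem (\cite{MP},
\cite[Section 1.2]{MR}), applied at each vertex after multiplication by a
cutoff function. It requires that no eigenvalue lie in the closed strip
between the lines $\operatorname{Re}\lambda=\eta_i-2/s$ and
$\operatorname{Re}\lambda=\gamma_i-2/s$. That holds here because the Stokes
pencil has no eigenvalue with $|\operatorname{Re}\lambda|<\Lambda_i$
\cite[Section 5.1]{KMR}.

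\subsection{Derivatives of high order}\label{sec:high}

For an edge $e$, let $F_e$ be the union of the other edges.

\begin{lemma}\label{lem:rho}
There are positive functions $\rho_e\in C^\infty(P)$, one for each edge,
which extend continuously to $\overline P$ with $\rho_e=0$ on $F_e$, and
which satisfy in $P$
\begin{equation}\label{eq:rho}
 \rho_e\le r,\qquad|\nabla\rho_e|\le1,\qquad\rho_e|\nabla^2\rho_e|\le1,
 \qquad r\le C_P\max_e\rho_e .
\end{equation}
\end{lemma}

\begin{proof}
Let $d_e=\dist(\cdot,F_e)$. The regularized distance to the closed set $F_e$
is smooth off $F_e$ and comparable to $d_e$, and its derivatives of order $m$
are $O(d_e^{1-m})$ \cite[Chapter VI, Theorem 2]{Stein}. Since
$\cC\subset F_e$, a small multiple $\rho_e$ of it satisfies the first three
inequalities. Two distinct edges $e,e'$ are disjoint or meet at a vertex at a
nonzero angle, so $\dist(x,\cC)\le C(\dist(x,e)+\dist(x,e'))$ for $x\in P$.
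If $e$ is an edge nearest to $x$, this gives $\dist(x,\cC)\le2Cd_e(x)$, and
the last inequality follows.
\end{proof}

For the rest of this section fix $1<s<\infty$, $\gamma\in\R^n$ and an edge
$e$. Write $\rho=\rho_e$, and take coordinates and vector components in a
Cartesian frame whose first axis is parallel to $e$. Let
$(\bu,p)\in\cK^{\infty,s}_\gamma\times\cK^{\infty,s}_{\gamma-1}$ solve
\eqref{eq:stokes} with force $\bg$ and $h=0$. We abbreviate
\[
 \|v\|=\|r^{1-\gamma}v\|_{L^s},\qquad U=(\nabla\bu,p),\qquad
 D^\alpha=3^{-\alpha_2}\partial^\alpha ,
\]
and introduce, for $k\ge0$, the finite numbers
\[
 a_k=\frac1{k!}\max_{|\alpha|=k}\|\rho^kD^\alpha U\|,\qquad
 G_k=\frac1{k!}\max_{|\alpha|=k}\|\rho^{k+1}D^\alpha\bg\|,\qquad
 a_{-1}=\|r^{-1}\bu\| .
\]
Since $U$ contains $\nabla\bu$,
\begin{equation}\label{eq:lower}
 \|\rho^{k-1}D^\alpha\bu\|\le(k-1)!\,a_{k-1}\qquad\text{for }|\alpha|=k\ge1 .
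\end{equation}
In the rest of this section, constants $C$ depend only on $P$, $s$ and
$\gamma$.

\begin{proposition}\label{prop:stokes}
For all $k\ge1$,
\begin{equation}\label{eq:linear}
 a_{k+1}\le C\Big(a_k+a_{k-1}+\frac{G_k}{k+1}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Put $y_j=\|\rho^{k+1}D^{(k+1-j,j)}U\|$ for $0\le j\le k+1$, so that
$(k+1)!\,a_{k+1}=\max_jy_j$.

\emph{Tangential derivatives.} Let $\bv=\partial_1^k\bu$, $q=\partial_1^kp$
and $\psi=\rho^{k+1}$. The field $\bw=\psi\bv$ vanishes on
$\partial P\setminus\cC$, because $\bv$ vanishes on $e\setminus\cC$ and
$\psi$ vanishes on $F_e$. With $z=\psi q$ we have
\[
 -\Delta\bw+\nabla z=\psi\,\partial_1^k\bg
   -2(\nabla\psi\cdot\nabla)\bv-\bv\Delta\psi+q\nabla\psi,
 \qquad\nabla\cdot\bw=\bv\cdot\nabla\psi .
\]
By \eqref{eq:rho}, $|\nabla\psi|\le(k+1)\rho^k$,
$|\nabla^2\psi|\le(k+1)^2\rho^{k-1}$ and $r^{-1}\le\rho^{-1}$. Hence each of
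\begin{gather*}
 -\Delta\bw+\nabla z-\psi\,\partial_1^k\bg,\qquad\nabla(\nabla\cdot\bw),
 \qquad r^{-2}\bw,\qquad r^{-1}\nabla\bw,\qquad r^{-1}z,\\
 \nabla^2\bw-\psi\nabla^2\bv,\qquad\nabla z-\psi\nabla q
\end{gather*}
is bounded pointwise by an absolute constant times
\[
 E=(k+1)\rho^k|\partial_1^kU|+(k+1)^2\rho^{k-1}|\partial_1^k\bu| ,
\]
and $\|E\|\le C(k+1)!\,(a_k+a_{k-1})$ by \eqref{eq:lower}.
Theorem~\ref{th:gain} with $\ell=0$, $t=s$ and $\eta=\gamma+1$ therefore
applies to $(\bw,z)$ and gives
\[
 \|\nabla^2\bw\|+\|\nabla z\|\le C\big(\|{-\Delta\bw}+\nabla z\|
 +\|\nabla(\nabla\cdot\bw)\|+\|r^{-2}\bw\|+\|r^{-1}\nabla\bw\|
 +\|r^{-1}z\|\big).
\]
It follows that
\begin{equation}\label{eq:y0}
 y_0\le\|\psi\nabla^2\bv\|+\|\psi\nabla q\|
 \le C\big(k!\,G_k+(k+1)!\,(a_k+a_{k-1})\big).
\end{equation}

\emph{Normal derivatives.} The Stokes equations express $\partial_2U$ through
$\partial_1U$ and $\bg$:
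\begin{align*}
 \partial_2(\partial_1\bu)&=\partial_1(\partial_2\bu),&
 \partial_2(\partial_2u_1)&=\partial_1(p-\partial_1u_1)-g_1,\\
 \partial_2(\partial_2u_2)&=-\partial_1(\partial_2u_1),&
 \partial_2p&=\partial_1(\partial_1u_2-\partial_2u_1)+g_2 .
\end{align*}
Each component of $\partial_2U$ thus involves at most two components of
$\partial_1U$ and one of $\bg$. Applying $\frac13\rho^{k+1}D^{(k-j,j)}$ and
taking norms, we find
\[
 y_{j+1}\le\tfrac23\,y_j+\tfrac13\,k!\,G_k,\qquad0\le j\le k .
\]
So $y_j\le\max(y_0,k!\,G_k)$ for every $j$, and \eqref{eq:y0} yields
\eqref{eq:linear}.
\end{proof}

\subsection{Estimate of the convection term}

In the product $(\bu\cdot\nabla)\bu$ we always measure the first factor in
the supremum norm. Set
\[
 b_k=\frac1{k!}\max_{|\alpha|=k}\|\rho^{k+1}D^\alpha\bu\|_{L^\infty},
 \qquad k\ge0 .
\]

\begin{lemma}\label{lem:nonlinear}
Let $\gamma-2/s>-1$ and $\bg=\bbf-(\bu\cdot\nabla)\bu$, where $\bbf$
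satisfies \eqref{eq:f} in the frame of $e$. Then, for all $k\ge0$,
\begin{equation}\label{eq:G}
 G_k\le C_fA_f^k+2\sum_{j=0}^kb_j\,a_{k-j}.
\end{equation}
If $s>2$, then also
\begin{equation}\label{eq:b}
 b_k\le C(a_k+a_{k-1}).
\end{equation}
\end{lemma}

\begin{proof}
Let $|\alpha|=k$. As $\rho\le r$, we have
$\|\rho^{k+1}D^\alpha\bbf\|\le C_fA_f^kk!$. For $m=1,2$, the Leibniz rule
gives
\[
 \rho^{k+1}D^\alpha(u_m\partial_m\bu)
 =\sum_{\beta\le\alpha}\binom\alpha\beta
 \big(\rho^{|\beta|+1}D^\beta u_m\big)
 \big(\rho^{k-|\beta|}D^{\alpha-\beta}\partial_m\bu\big).
\]
By Vandermonde's identity, the coefficients with $|\beta|=j$ add up to
$\binom kj$. The norm of the right-hand side is therefore at most
$\sum_j\binom kj\,j!\,b_j\,(k-j)!\,a_{k-j}=k!\sum_jb_ja_{k-j}$. This proves
\eqref{eq:G}.

If $s>2$, then \eqref{eq:sup} with $\mu=\gamma-2/s>-1$ gives
\[
 \|\rho v\|_{L^\infty}\le C\|r^{-\mu}v\|_{L^\infty}
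 \le C\big(\|\nabla v\|+\|r^{-1}v\|\big).
\]
Take $v=\rho^kD^\alpha\bu$. For $k=0$ this is \eqref{eq:b}. For $k\ge1$, by
\eqref{eq:rho} and \eqref{eq:lower},
\[
 \|\nabla v\|+\|r^{-1}v\|
 \le\|\rho^kD^\alpha U\|+(k+1)\|\rho^{k-1}D^\alpha\bu\|
 \le k!\,(a_k+2a_{k-1}).\qedhere
\]
\end{proof}

\section{The Navier--Stokes equations in the polygon}\label{sec:NS}

We first show that a solution with weighted regularity of every finite order
is weighted analytic, and then that every weak solution has this regularity.
Throughout, $\bg=\bbf-(\bu\cdot\nabla)\bu$ and $\mu=\gamma-2/s$.

\subsection{Inductive step}

\begin{lemma}\label{lem:induction}
Let $2<s<\infty$, $\mu>-1$ and $\bbf\in\cK^{\varpi,s}_{\gamma-2}$. Every
solution $(\bu,p)\in\cK^{\infty,s}_\gamma\times\cK^{\infty,s}_{\gamma-1}$ of
\eqref{eq:NS} belongs to
$\cK^{\varpi,s}_\gamma\times\cK^{\varpi,s}_{\gamma-1}$.
\end{lemma}

\begin{proof}
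Fix an edge $e$, use the notation of Section~\ref{sec:high}, and choose
$C_f,A_f$ so that \eqref{eq:f} holds in the frame of $e$. By
\eqref{eq:linear}, \eqref{eq:G} and \eqref{eq:b}, there is a constant $C_*$
such that
\begin{equation}\label{eq:recursion}
 a_{k+1}\le C_*\Big(a_k+a_{k-1}+C_fA_f^k
 +\frac1{k+1}\sum_{j=0}^k(a_j+a_{j-1})\,a_{k-j}\Big),\qquad k\ge1 .
\end{equation}
Put
\[
 M=\max(a_{-1},a_0,a_1,C_f),\qquad A=\max\big(1,A_f,C_*(3+2M)\big).
\]
We claim that $a_k\le MA^k$ for all $k\ge0$. This is clear for $k=0,1$. If it
holds up to some $k\ge1$, each of the $k+1$ terms of the sum in
\eqref{eq:recursion} is at most $2M^2A^k$, whence
\[
 a_{k+1}\le C_*(3M+2M^2)A^k\le MA^{k+1}.
\]

Thus $\|\rho_e^k\partial^\alpha U\|\le M(3A)^kk!$ for $|\alpha|=k$ in the
frame of $e$. Rotating back, we obtain $M',A'$ such that
$\|\rho_e^k\partial^\alpha U\|\le M'(A')^kk!$ in the original frame for all
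$n$ edges. By the last inequality in \eqref{eq:rho},
\[
 \|r^{k+1-\gamma}\partial^\alpha U\|_{L^s}
 \le C_P^k\sum_e\|\rho_e^k\partial^\alpha U\|\le nM'(C_PA')^kk! .
\]
So $\nabla\bu$ and $p$ belong to $\cK^{\varpi,s}_{\gamma-1}$. Together with
$\bu\in\cK^{0,s}_\gamma$, this is the assertion.
\end{proof}

\subsection{Base regularity}

The eigenvalues of the pencil enter the proof only through the next lemma.

\begin{lemma}\label{lem:base}
Let $2<s<\infty$, let $\gamma$ be admissible and let
$\bbf\in\cK^{\infty,s}_{\gamma-2}$. Every weak solution of \eqref{eq:NS}
belongs to $\cK^{\infty,s}_\gamma\times\cK^{\infty,s}_{\gamma-1}$.
\end{lemma}

\begin{proof}
Since $-1<\mu<1$ and $\mu>-\Lambda$, we can choose $\kappa\in\R^n$ with
\[
 \max\big(-\Lambda,\tfrac12(\mu-1)\big)<\kappa<\min(\mu,0).
\]
Then $\eta=\kappa+2/s$ is admissible and $\eta<\min(\gamma,1)$. Define
$t\in(1,2)$ by $1/t=1/2+1/s$, so that $\eta+1=\kappa+2/t$.

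By Hardy's inequality, $(\bu,p)\in\cK^{1,2}_1\times\cK^{0,2}_0$. As
$\kappa<0$ and $\kappa<\mu$, the embedding \eqref{eq:holder} gives
$(\bu,p)\in\cK^{1,t}_{\eta+1}\times\cK^{0,t}_\eta$ and
$\bbf\in\cK^{0,t}_{\eta-1}$. Moreover $\bu\in L^s$ and $\nabla\bu\in L^2$, so
$(\bu\cdot\nabla)\bu\in L^t\subset\cK^{0,t}_{\eta-1}$. By
Theorem~\ref{th:gain} and \eqref{eq:sobolev},
\[
 (\bu,p)\in\cK^{2,t}_{\eta+1}\times\cK^{1,t}_\eta
 \subset\cK^{1,s}_\eta\times\cK^{0,s}_{\eta-1}.
\]

Now $|\bu|\le Cr^\kappa$ by \eqref{eq:sup}, so
$(\bu\cdot\nabla)\bu\in\cK^{0,s}_{\kappa+\eta-1}$. Since $2\kappa>\mu-1$, we
have $\kappa+\eta-1>\gamma-2$, and hence
$\bg\in\cK^{0,s}_{\gamma-2}\subset\cK^{0,s}_{\eta-2}$. Theorem~\ref{th:gain}
gives $(\bu,p)\in\cK^{2,s}_\eta\times\cK^{1,s}_{\eta-1}$, and
Theorem~\ref{th:weight} gives
$(\bu,p)\in\cK^{2,s}_\gamma\times\cK^{1,s}_{\gamma-1}$.

Finally, suppose that $\bu\in\cK^{\ell+1,s}_\gamma$. By \eqref{eq:sup} and
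$\mu>-1$, the function $r^{|\beta|+1}\partial^\beta\bu$ is bounded for
$|\beta|\le\ell$. The Leibniz rule gives $\bg\in\cK^{\ell,s}_{\gamma-2}$, so
$(\bu,p)\in\cK^{\ell+2,s}_\gamma\times\cK^{\ell+1,s}_{\gamma-1}$ by
Theorem~\ref{th:gain}. Induction on $\ell$ completes the proof.
\end{proof}

\subsection{Analytic regularity}

In the notation of Section~\ref{sec:stokes}, Theorem~\ref{th:intro} reads as
follows.

\begin{theorem}\label{th:main}
Let $2<s<\infty$, let $\gamma$ be admissible and let
$\bbf\in\cK^{\varpi,s}_{\gamma-2}\cap H^{-1}$. Every weak solution of
\eqref{eq:NS} satisfies $\bu\in\cK^{\varpi,s}_\gamma$ and
$p\in\cK^{\varpi,s}_{\gamma-1}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:base} and then Lemma~\ref{lem:induction}.
\end{proof}

\begin{remark}\label{rem:pressure}
The conclusion $p\in\cK^{\varpi,s}_{\gamma-1}$ is that of the theorem in
\cite[Section 2]{MS}. Its restatement in the introduction of the arXiv
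version has the weight $r^{|\alpha|-\gamma}$ on $\partial^\alpha p$, which is
a misprint. Indeed, take $\sigma\ne0$ with $\max(-1,\mu_1-1)<\sigma<\mu_1$.
The force $\bbf=\nabla r_1^\sigma$ satisfies the hypotheses, and the only weak
solutions are $\bu=\bzero$, $p=r_1^\sigma+\mathrm{const}$. Yet
$r^{1-\gamma}\nabla p\notin L^s$.
\end{remark}

\subsection{Other integrability exponents}

The following complement is not needed for Theorem~\ref{th:intro}.

\begin{corollary}\label{cor:all-s}
Theorem~\ref{th:main} also holds for $1<s\le2$.
\end{corollary}

\begin{proof}
Applying \eqref{eq:sobolev} with $\ell=0$ to
$r^{|\alpha|}\partial^\alpha\bbf$ shows that
$\bbf\in\cK^{\varpi,2s}_{\mu+1/s-2}$. Theorem~\ref{th:main} with the exponent
$2s$ gives
$(\bu,p)\in\cK^{\varpi,2s}_{\mu+1/s}\times\cK^{\varpi,2s}_{\mu+1/s-1}$. Then
\eqref{eq:sup}, applied to $r^{|\alpha|}\partial^\alpha\bu$, yields
\[
 |\partial^\alpha\bu|\le C_0A_0^{|\alpha|}|\alpha|!\,r^{\mu-|\alpha|}
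 \qquad\text{for all }\alpha,
\]
with some $C_0,A_0$. Since $\mu>-1$, it follows that $b_k\le CA_0^k$ for every
edge and that $\bg\in\cK^{\infty,s}_{\gamma-2}$. By \eqref{eq:holder},
$(\bu,p)\in\cK^{2,s}_\eta\times\cK^{1,s}_{\eta-1}$ for every $\eta<\gamma$.
Theorems~\ref{th:weight} and~\ref{th:gain} therefore give
$(\bu,p)\in\cK^{\infty,s}_\gamma\times\cK^{\infty,s}_{\gamma-1}$. The
inequalities \eqref{eq:linear} and \eqref{eq:G} hold for all $s>1$, so we
obtain \eqref{eq:recursion} with $A_0^j$ in place of $a_j+a_{j-1}$. The proof
of Lemma~\ref{lem:induction} now applies, with $M\ge1$ and $A\ge A_0$.
\end{proof}

\section{Conclusion}

Weighting derivatives by the distance to all edges but one reduces the
weighted analytic regularity of \eqref{eq:NS} to the recursion
\eqref{eq:recursion}. The recursion closes at once because the convection
term has one derivative fewer than the viscous term: the resulting factor
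$1/(k+1)$ cancels the number of terms in the Leibniz sum. The size of the
solution affects only the constants $M$ and $A$, which is why no smallness
assumption appears.

\end{document}
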